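# An elementary proof that the coupled KdV–mKdV system has a unique polynomial Hamiltonian structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kersten, Krasil'shchik and Verbovetsky showed that the coupled KdV–mKdV system is Hamiltonian, and that its Hamiltonian structure is unique among polynomial structures independent of $x$ and $t$. Their uniqueness proof ends in a search that is not printed. We give a short proof of the whole theorem by hand. Uniqueness follows from one leading coefficient, two $2\times2$ matrix relations and Euler's identity for homogeneous polynomials. The argument treats operators of all orders at once and does not assume that a competing structure has a Hamiltonian.

## 1. The theorem

Write $D$ for the total $x$-derivative and $a_k=D^k(a)$. Juxtaposition of operators means composition, so $Du=uD+u_1$. The coupled KdV–mKdV system [1] is

$$
\begin{aligned}
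u_t&=f:=D(-u_2+3u^2+3uv^2-3vv_2),\\
v_t&=g:=D(-v_2+3uv+v^3).
\end{aligned}\tag{1}
$$

Let $D_t$ be the derivation with $D_t(u_k)=f_k$ and $D_t(v_k)=g_k$. It acts on differential operators coefficientwise.

A *functional* is a smooth function of $x$ and finitely many $u_k,v_k$, taken modulo total derivatives. Its variational gradient is denoted by $\delta F$. A $2\times2$ matrix differential operator $B$ is *Hamiltonian* if it is skew-adjoint and the bracket

$$\{F,G\}_B=\int \delta G\cdot B\,\delta F\,dx$$

satisfies the Jacobi identity. Following [2], such a $B$ is a *Hamiltonian structure of* (1) if the flow preserves it. This includes the case $(f,g)^T=B\,\delta H$, but no $H$ is required to exist. We call $B$ *polynomial* if its coefficients lie in $\mathcal R=\mathbb R[u,v,u_1,v_1,\dots]$.

**Theorem** ([2, Theorem 2]). *Put*

$$
A=\begin{pmatrix}-D^3+4uD+2u_1&2vD\\ 2vD+2v_1&D\end{pmatrix},
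\qquad X=\tfrac12(u^2+uv^2-vv_2).
$$

**(a)** *$A$ is a Hamiltonian structure of (1), and $(f,g)^T=A\,\delta X$.*

**(b)** *The energy form $X\,dx+T\,dt$ is closed on solutions, where*

$$
\begin{aligned}
2T={}&4u^3+9u^2v^2-2uu_2+3uv^4-11uvv_2+uv_1^2+u_1^2-u_1vv_1\\
&-4u_2v^2-6v^3v_2-3v^2v_1^2+vv_4-v_1v_3+v_2^2 .
\end{aligned}
$$

**(c)** *Every polynomial Hamiltonian structure of (1) is a constant multiple of $A$.*

### Previous work

The operator $A$ is the bosonic part of the Hamiltonian operator of the $N=2$ supersymmetric KdV equations of Laberge and Mathieu [4]; see [5]. In [2] its Jacobi identity is checked with the variational Schouten bracket in odd variables. The identity can also be deduced from the invariance of $A$, using a general vanishing theorem for invariant trivectors [3].

The only earlier proof of (c) that I know is the one in [2]. It considers representations $(f,g)^T=B\,\delta H$, uses scaling weights to restrict the possible Hamiltonians $H$, and concludes "by a direct computation". Carrying this out means listing the conservation laws of low weight and solving for the undetermined coefficients of $B$ in each case. The weight bound comes from $H$, so that argument does not address structures without a Hamiltonian.

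### What is new

The new contribution is the proof of (c) in Section 4. It needs no list of conservation laws, no ansatz, no case distinction and no computer. It uses only the linear equation expressing the invariance of $B$, so it also covers structures without a Hamiltonian.

Parts (a) and (b) are the easier half, and Section 3 proves them in full. For (a) we use the classical idea of pulling a bracket back by a Miura map [6, 7]. Up to scaling, the map for this system appears in Tian, Popowicz and Liu [8, §4].

## 2. The invariance equation

We use only the following textbook facts [9, Chapters 4, 5 and 7].

* A functional with zero gradient is zero, and an operator is determined by its bracket.
* A skew-adjoint operator with constant coefficients is Hamiltonian.
* Under a differential substitution with linearization $J$, the gradient $\delta F$ becomes $J^*\delta F$. Infinitesimally, $\delta(D_tF)=D_t(\delta F)+L^*\delta F$, where $L$ is the linearization of $(f,g)^T$.

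From (1),

$$
L=-D^3+3DM,\qquad
M=\begin{pmatrix}2u+v^2&\;2uv-v_2-vD^2\\ v&u+v^2\end{pmatrix}.
$$

The last fact above and the product rule give

$$
D_t\{F,G\}_B-\{D_tF,G\}_B-\{F,D_tG\}_B
=\int\delta G\cdot\bigl(D_t(B)-LB-BL^*\bigr)\delta F\,dx .
$$

So the flow preserves a $t$-independent operator $B$ exactly when

$$D_t(B)=LB+BL^*. \tag{2}$$

If $B$ is Hamiltonian and $(f,g)^T=B\,\delta H$, then $D_t=\{H,\cdot\}_B$ on functionals, and (2) follows from the Jacobi identity.

## 3. Existence and the energy form

**Proof of (a).** Substitute $u=y_1+y^2+v^2$, with $(y,v)$ as the new fields. The linearization of this substitution and its adjoint are

$$
J=\begin{pmatrix}D+2y&2v\\0&1\end{pmatrix},\qquad
J^*=\begin{pmatrix}2y-D&0\\2v&1\end{pmatrix}.
$$

With $w=y_1+y^2$ we have

$$(D+2y)D(2y-D)=-D^3+4wD+2w_1,\qquad 4vDv=4v^2D+4vv_1 .$$

Hence

$$A=JDJ^*.$$

The substitution therefore carries the bracket of the skew-adjoint operator $A$ to the bracket of the constant operator $\operatorname{diag}(D,D)$. The latter satisfies the Jacobi identity. So does the former, provided the substitution is injective on functionals.

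To check this, suppose $F$ becomes zero, and write $\delta F=(p,q)^T$ in the new fields. Then $D(p)=2yp$ and $q=-2vp$. Since $D$ raises the differential order, $p$ can depend only on $x$, and then $p=q=0$. Every jet of $(u,v)$ comes from a jet of $(y,v)$, by solving successively for $y_1,y_2,\dots$. So $\delta F=0$ and $F=0$. Thus $A$ is Hamiltonian.

Next, $\delta X=(a,b)^T$ with $a=u+\frac12v^2$ and $b=uv-v_2$. The two components of $A\,\delta X$ are

$$
\begin{aligned}
-a_3+4ua_1+2u_1a+2vb_1&=-u_3+6uu_1-3vv_3-3v_1v_2+3u_1v^2+6uvv_1=f,\\
D(2va+b)&=D(3uv+v^3-v_2)=g.
\end{aligned}\tag{3}
$$

By Section 2, $A$ satisfies (2). ∎

**Proof of (b).** Differentiate $X$ and insert the left-hand sides of (3):

$$
\begin{aligned}
2D_t(X)&=2af+2bg+D(v_1g-vg_1)\\
&=D\bigl[(a_1^2-2aa_2)+(4ua^2+4vab+b^2)+(v_1g-vg_1)\bigr].
\end{aligned}
$$

The three groups in the square bracket are, respectively,

$$
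\begin{gathered}
u_1^2+2u_1vv_1-2uu_2-2uv_1^2-2uvv_2-u_2v^2-v^3v_2,\\
4u^3+9u^2v^2+3uv^4-6uvv_2-2v^3v_2+v_2^2,\\
vv_4-v_1v_3-3v^2v_1^2+3uv_1^2-3u_1vv_1-3uvv_2-3u_2v^2-3v^3v_2 .
\end{gathered}
$$

Their sum is $2T$, so $D_t(X)=D(T)$. ∎

## 4. Uniqueness

Part (c) is contained in the following statement.

**Proposition.** *Every skew-adjoint polynomial solution $B$ of (2) is a constant multiple of $A$.*

**Proof.** Write operators with their coefficients on the left. Let $B^0(\xi)$ be the matrix obtained from $B$ by setting all $u_k,v_k$ $(k\ge0)$ to zero and replacing $D$ by a variable $\xi$. For example, $A^0=\operatorname{diag}(-\xi^3,\xi)$.

**Step 1. A nonzero polynomial solution of (2) has $B^0\neq0$.**

Grade $\mathcal R$ by ordinary polynomial degree. Let $P$ be the nonzero homogeneous part of $B$ of lowest degree, and let $pD^n$ be its term of highest order, with $p$ a nonzero matrix. Since $M$ has no term of degree zero, the part of (2) of that lowest degree is

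$$\partial(P)=-[D^3,P].$$

Here $\partial$ is the derivation $u_k\mapsto-u_{k+3}$, $v_k\mapsto-v_{k+3}$, acting on coefficients.

The left side has order at most $n$, while the coefficient of $D^{n+2}$ on the right is $-3D(p)$. So $p$ is constant, and $P$ has degree zero. Hence $B^0\ne0$.

**Step 2. $B^0=B^0_{22}\cdot\operatorname{diag}(-\xi^2,1)$.**

Evaluate (2) on constant fields, that is, set $u_k=v_k=0$ for $k\geq1$. Then $D_t(B)$ vanishes and $D$ becomes a commuting variable $\xi$. The operators $B$ and $M$ become matrices $\bar B$ and $\bar M$ over $\mathbb R[u,v,\xi]$. The adjoint becomes transposition combined with $\xi\mapsto-\xi$. After division by $3\xi$, equation (2) reads

$$
\bar M\bar B=\bar B\bar M^T,\qquad
\bar M=u\begin{pmatrix}2&0\\0&1\end{pmatrix}
+v\begin{pmatrix}0&-\xi^2\\1&0\end{pmatrix}
+(\text{terms quadratic in }u,v).
$$

Compare the terms linear in $u,v$. The coefficient of $u$ says that $B^0$ commutes with $\operatorname{diag}(2,1)$, so $B^0$ is diagonal. The $(2,1)$ entry of the coefficient of $v$ says that $B^0_{11}=-\xi^2B^0_{22}$.

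**Step 3. $B^0_{22}=\alpha\xi$ for a constant $\alpha$.**

Now put $v=0$ and keep $u_1$ to first order. Precisely, work modulo the ideal of $\mathcal R$ generated by all the $v_k$ and by $u_1^2,u_2,u_3,\dots$. This ideal is stable under $D$ and $D_t$, which act on the quotient as $u_1\partial_u$ and $6uu_1\partial_u$. For polynomials $r,s$ in $u,\xi$, the Leibniz rule gives

$$[r(u,D),s(u,D)]=u_1\,(r_\xi s_u-r_us_\xi)(u,D). \tag{4}$$

In this quotient $L$ is diagonal, and

$$L_{22}=l(u,D)+3u_1,\qquad L_{22}^*=-l(u,D),\qquad l=-\xi^3+3u\xi .$$

So the $(2,2)$ entry of (2) is

$$D_t(B_{22})=[\,l(u,D),B_{22}]+3u_1B_{22}.$$

Write $B_{22}=c(u,D)+u_1e(u,D)$ with polynomials $c,e$. The term $u_1e$ contributes nothing to this equation, because $u_1^2=u_2=0$. By (4), the coefficient of $u_1$ gives

$$6uc_u=(3u-3\xi^2)c_u-3\xi c_\xi+3c,$$

that is,

$$(u+\xi^2)\,c_u+\xi\,c_\xi=c. \tag{5}$$

In the polynomial coordinates $\xi$ and $z=u-\xi^2$, this is Euler's equation

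$$(z\,\partial_z+\xi\,\partial_\xi)\,c=c .$$

Therefore $c$ is homogeneous of degree one in $\xi$ and $z$:

$$c=\alpha\xi+\beta(u-\xi^2),\qquad \alpha,\beta\in\mathbb R.$$

Skew-adjointness makes $c$ odd in $\xi$, so $\beta=0$. Thus $B^0_{22}=c(0,\xi)=\alpha\xi$.

**Conclusion.** Steps 2 and 3 give $B^0=\alpha A^0$. The operator $B-\alpha A$ solves the linear equation (2) and has $(B-\alpha A)^0=0$. By Step 1, $B=\alpha A$. ∎

This completes the proof of the theorem.

## 5. Remarks

**The Hamiltonian is also unique, up to a Casimir.** Suppose $(f,g)^T=\alpha A\,\delta H$, and put $(p,q)^T=\delta(\alpha H-X)$, so that $A(p,q)^T=0$. The second row says that $2vp+q$ is a constant $\mu$. The first row then becomes

$$p_3=4wp_1+2w_1p,\qquad w=u-v^2.$$

Comparing differential orders shows that $p$ depends only on $x$, and the coefficient of $u_1$ then gives $p=0$. Hence $\alpha H=X+\mu v$ modulo total derivatives.

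**Where locality enters.** The paper [2] also constructs a nonlocal structure. At $v=0$ its $(2,2)$ entry is $-D^3+2uD+u_1-uD^{-1}u$. This corresponds to $c=-z^2/\xi$, which solves (5) but is not a polynomial. It gives an independent check of (5) and shows why that structure escapes the proposition.

**Origin of the techniques.** Passing to the part of lowest degree, as in Step 1, is standard in the study of symmetries; see for example [10]. Equation (5) is an algebraic form of the transport equation of the WKB method. No result from either theory is used.

## References

1. P. Kersten, J. Krasil'shchik, *Complete integrability of the coupled KdV–mKdV system*, arXiv:nlin/0010041.
2. P. Kersten, I. Krasil'shchik, A. Verbovetsky, *Hamiltonian operators and $\ell^*$-coverings*, J. Geom. Phys. 50 (2004), 273–302; arXiv:math/0304245.
3. P. Kersten, I. Krasil'shchik, A. Verbovetsky, *On the integrability conditions for some structures related to evolution differential equations*, arXiv:math/0310451.
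4. C.-A. Laberge, P. Mathieu, *$N=2$ superconformal algebra and integrable $O(2)$ fermionic extensions of the Korteweg–de Vries equation*, Phys. Lett. B 215 (1988), 718–722.
5. A. V. Kiselev, A. O. Krutov, *Gardner's deformation of the Krasil'shchik–Kersten system*, arXiv:1409.6688.
6. R. M. Miura, *Korteweg–de Vries equation and generalizations. I*, J. Math. Phys. 9 (1968), 1202–1204.
7. B. A. Kupershmidt, G. Wilson, *Modifying Lax equations and the second Hamiltonian structure*, Invent. Math. 62 (1981), 403–436.
8. K. Tian, Z. Popowicz, Q. P. Liu, *A non-standard Lax formulation of the Harry Dym hierarchy and its supersymmetric extension*, arXiv:1110.2023.
9. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.
10. J. A. Sanders, J. P. Wang, *On the integrability of homogeneous scalar evolution equations*, J. Differential Equations 147 (1998), 410–434.
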